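\documentclass[aps,pra,twocolumn,showpacs]{revtex4}

\usepackage{amsmath}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\erfc}{{\rm erfc}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Minimum error probability in single spin measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well the state of a single spin can be read through a
damped cantilever in a given time $t$. For the full spin--cantilever
Hamiltonian of magnetic resonance force microscopy and the standard
Lindblad equation of Brownian motion, the optimal error probability over
all readouts is $(1-\sqrt{1-e^{-2\Lambda t}})/2$, where $\Lambda$ is the
squared spin force divided by the thermal force noise. The lower bound
needs no adiabatic, dispersive or nondemolition assumption, and allows
for entanglement and feedback. At high temperature, a phase measurement
on one radiation mode needs at most about twice the optimal time. Spin
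relaxation leaves an error floor of order $1/\Lambda T_1$.
\end{abstract}

\pacs{03.67.-a, 03.65.Ta, 76.60.-k}

\maketitle

\section{Introduction}\label{intro}

A spin can serve as a qubit only if its state can be read in a single
run. Magnetic resonance force microscopy (MRFM) tries to do so
mechanically, through the attonewton force that the spin exerts on a
magnetic cantilever \cite{sidles}. With the technique of
oscillating-cantilever-driven adiabatic reversals (OSCAR) \cite{stipe},
the presence of one electron spin has been detected after long averaging
\cite{rugar}. Reading its state is harder, and one would like to know
what the cantilever permits at best.

The quantum dynamics of OSCAR was studied numerically in
Ref.~\cite{berman}. Mancini, Vitali and Moya-Cessa \cite{mvm} added a
quantized readout mode and solved the model in the dispersive limit,
where the spin only shifts the cantilever frequency. From the phase
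distribution of the mode they drew qualitative conditions for a reliable
measurement: the shift must be much larger than in the experiments, and
the optomechanical coupling neither too small nor too large. Continuous
homodyne detection was treated by Brun and Goan \cite{brun}, and spin
noise was included in Ref.~\cite{raghu}. Each of
Refs.~\cite{mvm,brun,raghu} analyzes one readout, after an adiabatic
approximation.

Limits valid for every readout are known when the signal is a classical
label. Tsang and Nair \cite{tsang} bounded the error in detecting a
classical force, and Latune {\it et al.} \cite{latune} the precision in
estimating it with a damped oscillator. Adaptive strategies have been
bounded for channels that differ by the state of their environment
\cite{ddm,takeoka}, for pairs of Lindblad generators \cite{salzmann},
and for quantum nondemolition (QND) readout with a given interaction
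action \cite{jin}. A driven spin is not a classical label, however. The
cantilever rotates it and becomes entangled with it, so the force is an
operator whose history depends on the readout. Leaving the QND regime
could conceivably help, as it does for the purification of a monitored
qubit, whose rate it doubles \cite{jacobs}. General bounds on the
duration of a measurement \cite{shettell,nakajima} do not settle the
matter, since they involve the strength or the locality of the
interactions rather than the force noise.

Here we find the minimum error probability for the Hamiltonian from
which Ref.~\cite{mvm} starts, optimized over all readouts and all
manipulations of the spin. The main new result is the lower bound,
Eqs.~(\ref{fid}) and (\ref{Pmin}). It shows that the rate familiar from
classical signal-to-noise estimates \cite{sidles} limits the readout of
a quantum spin at any coupling and any cantilever amplitude. We also
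solve the single-mode readout for any depth of the spin reversal, and
show that it can come close to the bound. Section~\ref{mod} describes
the model and the allowed readouts, and Section~\ref{dyn} treats the
dynamics. The error probabilities are obtained in Section~\ref{qm}, and
Section~\ref{concl} concludes. Four calculations are left to the
Appendix.

\section{The model}\label{mod}

Energies are in units of $\hbar\omega_c$ and times in units of
$1/\omega_c$, where $\omega_c$ is the cantilever frequency. In the frame
rotating with the rf field and with the radiation mode, the Hamiltonian
is \cite{berman,mvm}
\begin{equation}\label{H}
H=\frac{x^2+p^2}{2}+\epsilon S_x-f\,xS_z-k\,b^{\dag}b\,x\,.
\end{equation}
Here $x$ and $p$, with $[x,p]=i$, describe the cantilever, $S_i$ are
Pauli matrices, $b$ is the ladder operator of the mode, and $\epsilon$
is the rf amplitude. The couplings $\eta$ and $\kappa$ of
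Ref.~\cite{mvm} are given by $f=2\eta$ and $k=\sqrt2\kappa$.

We divide the system in two parts. The {\it sample} $S$ is the spin
together with any systems that do not act on the cantilever, for
instance nearby nuclei. The {\it apparatus} $A$ is the cantilever
together with the mode and any further probes or memories. The spin
starts in one of two equally likely orthogonal states $|s\rangle$,
$s=\pm1$, and everything else in an arbitrary state independent of $s$.

A {\it readout of duration $t$} lets the system evolve for a total time
$t$. The term $\epsilon S_x$ may be replaced by any bounded Hamiltonian
of the sample. This Hamiltonian, the coupling $k$ and a driving force on
the cantilever may be piecewise constant in time. The evolution may be
interrupted any finite number of times by
\begin{enumerate}
\item[(i)] an arbitrary quantum channel on the apparatus;
\item[(ii)] an arbitrary quantum channel on the sample;
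\item[(iii)] the transfer of a memory from the apparatus to the sample,
which allows feedback on the spin.
\end{enumerate}
At the end the apparatus is measured and $s$ is guessed, with error
probability $P_e$. Limits of such readouts are also admitted, so that
smooth modulation and continuous monitoring are covered. The one
restriction is that information can pass from the sample to the
apparatus only through the term $fxS_z$.

Our lower bound refers to this whole class. To approach it we shall use
two situations in which the apparatus evolves with
\begin{equation}\label{Hs}
H_s=\frac{x^2+p^2}{2}-\left[s f\,m(t)+k(t)\,b^{\dag}b\right]x\,.
\end{equation}
In the first, a pulse turns $|s\rangle$ into the eigenstate $S_z=s$ and
the rf field is then switched off. Equation~(\ref{Hs}) is then exact,
with $m=1$. The second is OSCAR. The cantilever is driven along
$x_m\cos t$, and $x$, $p$ denote the deviations from this motion. The
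states $|s\rangle$ are aligned with the initial effective field. In
Appendix~\ref{adia} we prove that for $\epsilon\to\infty$ at fixed
$\lambda=fx_m/\epsilon$ one obtains Eq.~(\ref{Hs}) with
\begin{equation}\label{m}
m(t)=\frac{\lambda\cos t}{\sqrt{1+\lambda^2\cos^2t}}\,.
\end{equation}
This is the analog of the adiabatic Hamiltonian used in
Ref.~\cite{brun} for a frequency-modulated rf field. The dispersive
regime corresponds to $\lambda\ll1$, and full reversals to
$\lambda\gg1$.

\section{Quantum dynamics}\label{dyn}

The cantilever has quality factor $1/\gamma$ and is in contact with a
bath at temperature $T$. We set $N_T=k_BT/\hbar\omega_c$ and
$D=\gamma N_T$. The master equation is
\begin{eqnarray}\label{mas}
\dot\rho&=&-i[H,\rho]-\frac{i\gamma}{2}[x,\{p,\rho\}]\nonumber\\
&&-D[x,[x,\rho]]-D_x[p,[p,\rho]]\,.
\end{eqnarray}
For $D_x=0$ this is the Caldeira--Leggett equation \cite{CL} adopted in
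Ref.~\cite{mvm}. That equation does not preserve positivity, so it
cannot be used with arbitrary cantilever states. We therefore require
\begin{equation}\label{Dx}
D_x\ge\frac{\gamma^2}{16D}=\frac{D}{16N_T^2}\,.
\end{equation}
Equality gives the standard Lindblad equation of Brownian motion
\cite{diosi,brun}, which we call the {\it standard bath}. Expanding the
commutators shows that Eq.~(\ref{mas}) is the same as
\begin{eqnarray}\label{lind}
\dot\rho&=&-i\left[H+\frac{\gamma}{4}\{x,p\},\rho\right]
+L\rho L^{\dag}-\frac12\{L^{\dag}L,\rho\}\nonumber\\
&&-\left(D_x-\frac{\gamma^2}{16D}\right)[p,[p,\rho]]\,,
\end{eqnarray}
with $L=\sqrt{2D}\,x+i\gamma p/\sqrt{8D}$. All our results involve the
rate
\begin{equation}\label{Lambda}
\Lambda=\frac{f^2}{4D}=\frac{\eta^2}{\gamma N_T}\,.
\end{equation}
In ordinary units it equals $F_0^2/S_F$, where $\pm F_0$ is the spin
force and $S_F=4\gamma k_ck_BT/\omega_c$ is the one-sided thermal force
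noise of a cantilever with spring constant $k_c$.

Equation~(\ref{mas}) cannot be solved for a general readout. We follow
instead a single quantity, the fidelity
\begin{equation}
\cF=\left\|\sqrt{\rho^A_{+}}\sqrt{\rho^A_{-}}\right\|_1
\end{equation}
between the states $\rho_s^A=\Tr_S\,\rho_s$ of the apparatus for the two
values of $s$. We need three known properties \cite{uhlmann,watrous}.
The fidelity is continuous in the trace norm $\|\cdot\|_1$. It does not
decrease when the same channel acts on both states. Finally, if
$|\psi_\pm\rangle$ are any purifications of $\rho^A_\pm$ in a common
space, then
\begin{equation}\label{uhl}
\cF=\|Y\|_1\,,\qquad Y=\Tr_A|\psi_+\rangle\langle\psi_-|\,.
\end{equation}

Consider first an interval $\tau$ in which the sample Hamiltonian is
absent. The joint states $\rho_s$ at its beginning are arbitrary and may
be entangled. Let $\Pi_j$, $j=\pm1$, be the projectors on $S_z=j$. The
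two blocks $\rho_s^{(j)}=\Tr_S(\Pi_j\rho_s)$ add up to $\rho_s^A$, and
each evolves separately under the force $jf$.

This force can be moved into the bath. A master equation with jump
operator $L$ arises from a unitary interaction with a bosonic input
field in the vacuum. Replacing the vacuum by a coherent state of
constant amplitude $z$, which holds $|z|^2\tau$ quanta on average, adds
the term $[z^*L-zL^{\dag},\rho]$ and changes nothing else \cite{input}.
Since $L+L^{\dag}=\sqrt{8D}\,x$, the choice $z=-ijf/\sqrt{8D}$ adds
exactly $ijf[x,\rho]$. We call these two coherent states
$|\zeta_j\rangle$. Their overlap is
\begin{equation}\label{c}
c=\langle\zeta_+|\zeta_-\rangle=e^{-2|z|^2\tau}=e^{-\Lambda\tau}\,.
\end{equation}
At the end of the interval the apparatus is thus in the state
\begin{equation}\label{step}
{\cal V}\Big(\sum_j\rho_s^{(j)}\otimes
|\zeta_j\rangle\langle\zeta_j|\Big)\,,
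\end{equation}
where the channel ${\cal V}$ describes the evolution of apparatus and
input field for $f=0$, followed by the trace over the field. It depends
on neither $s$ nor $j$.

For a classical force one would have $j=s$, and Eq.~(\ref{step}) would
be the environment parametrization of Refs.~\cite{ddm,takeoka}. In our
case both values of $j$ occur for each $s$, and the four blocks need not
commute. To deal with this, let $|\psi_s\rangle$ purify the joint state
$\rho_s$. It also purifies $\rho_s^A$, with the spin counted in the
purifying system. The vectors
\begin{equation}
|\psi_s'\rangle=\sum_j\Pi_j|\psi_s\rangle\otimes|\zeta_j\rangle
\end{equation}
then purify the argument of ${\cal V}$ in Eq.~(\ref{step}). Tracing
$|\psi_+'\rangle\langle\psi_-'|$ over the apparatus and the input field
gives
\begin{eqnarray}\label{Yprime}
Y'&=&\sum_{j,l}\langle\zeta_l|\zeta_j\rangle\,\Pi_jY\Pi_l\nonumber\\
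&=&\frac{1+c}{2}\,Y+\frac{1-c}{2}\,S_zYS_z\,.
\end{eqnarray}
Thus $Y$ simply undergoes dephasing of the spin. Because $S_z$ is
unitary, the triangle inequality yields
\begin{equation}\label{tri}
\|Y'\|_1\ge\frac{1+c}{2}\|Y\|_1-\frac{1-c}{2}\|Y\|_1=c\,\|Y\|_1\,.
\end{equation}
The channel ${\cal V}$ cannot lower the fidelity. By Eqs.~(\ref{uhl})
and (\ref{tri}), the fidelity after the interval is therefore at least
$e^{-\Lambda\tau}$ times the fidelity before it, whatever the states.

It remains to restore the other ingredients of a readout. Operations (i)
and (iii) act on $\rho_s^A$ as channels, the second as a partial trace,
so they do not lower $\cF$. Operation (ii) leaves $\rho_s^A$ unchanged.
The sample Hamiltonian is a bounded perturbation of the generator. By
the Trotter formula \cite{engel}, the evolution that includes it is the
trace-norm limit of short intervals of the above kind alternating with
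operations (ii). The factors $e^{-\Lambda\tau}$ multiply, and initially
$\cF=1$. Hence {\it for every readout of duration $t$}
\begin{equation}\label{fid}
\cF(t)\ge e^{-\Lambda t}\,.
\end{equation}

Equation~(\ref{fid}) resembles the known inequality between the
measurement and dephasing rates of a QND detector \cite{clerk}. Here,
however, $\Lambda$ is not the actual dephasing rate of the spin, which
depends on the readout and can be arbitrarily large. Note also that the
bath entered only through $L+L^{\dag}=\sqrt{8D}\,x$. The bound therefore
holds equally for a classical white random force ($\gamma=D_x=0$ at
fixed $D$). Any additional environment of the cantilever, Markovian or
not, can be counted as part of the apparatus.

We now turn to the Hamiltonian (\ref{Hs}), for which the state of the
mode can be found exactly. We write the optomechanical coupling as
\begin{equation}\label{kw}
k=\ddot w-\gamma\dot w+w\,,
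\end{equation}
where the real function $w$ is continuously differentiable and piecewise
smooth, with $w=\dot w=0$ at both ends of $[0,t]$. The coupling may
change sign. As shown in Appendix~\ref{mode}, the Fock matrix elements
of the mode become
\begin{eqnarray}\label{sol}
\varrho_{nn'}(t)&=&\varrho_{nn'}(0)\exp\Big\{is\mu(n-n')\nonumber\\
&&+\frac{iK}{2}(n^2-n'^2)-\frac V2(n-n')^2\Big\}\,,
\end{eqnarray}
with
\begin{eqnarray}
\mu&=&f\int_0^t w\,m\,dt'\,,\qquad
K=\int_0^t(w^2-\dot w^2)\,dt'\,,\label{muK}\\
V&=&2\int_0^t\left[(D+\gamma^2D_x)w^2+D_x\dot w^2\right]dt'\,.
\label{V}
\end{eqnarray}
The three terms are the signal, the Kerr effect due to radiation
pressure, and thermal phase diffusion. The initial state of the
cantilever has dropped out, as it does after a whole period for an
undamped mirror \cite{pond}.

\section{Quantum Measurement}\label{qm}

Two equally likely states of fidelity $\cF$ cannot be distinguished with
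error below $(1-\sqrt{1-\cF^2})/2$, and this value is attained if they
are pure \cite{helstrom,fvdg}. Equation~(\ref{fid}) then gives our main
result: {\it every readout of duration $t$ obeys}
\begin{equation}\label{Pmin}
P_e\ge P_{\rm min}(t)\equiv
\frac12\left(1-\sqrt{1-e^{-2\Lambda t}}\right),
\end{equation}
{\it and for the standard bath $P_{\rm min}(t)$ is the exact infimum of
$P_e$, for all $t$, $\eta$, $\gamma$ and $T$.} The second statement is
proved in Appendix~\ref{opt}, where entangled probes leave a memory in
one of two pure states of overlap $e^{-\Lambda t}$. An error $P$ thus
requires the time
\begin{equation}\label{tmin}
t_{\rm min}=\frac{\gamma N_T}{2\eta^2}\,\ln\frac{1}{4P(1-P)}\,.
\end{equation}
The rf amplitude, the cantilever amplitude, the optomechanical coupling
and the photon number do not appear. In particular, nothing is gained by
departing from a QND measurement or by using auxiliary spins.

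The optimal readout involves arbitrarily fast operations, for which
Eq.~(\ref{mas}) is only a model of a real bath. Its role is to show that
the bound cannot be improved within the model. It is therefore important
to see how much is achieved with the resources of Ref.~\cite{mvm},
namely one mode in a coherent state $|\beta\rangle$ and the canonical
phase distribution
\begin{equation}\label{Ptheta}
P_s(\theta)=\frac{1}{2\pi}\sum_{n,n'}e^{-i(n-n')\theta}
\varrho_{nn'}(t)\,.
\end{equation}
We take a weak coupling and a bright field, replacing $w$ by $\delta w$
and setting $\beta=\sqrt I/\delta$ with $\delta\to0$. We show in
Appendix~\ref{phase} that $(\theta-KI)/\delta$ then becomes a Gaussian
variable with mean $s\mu$ and variance
\begin{equation}\label{sigma}
\sigma^2=V+K^2I+\frac{1}{4I}\,,
\end{equation}
where $\mu$, $K$ and $V$ refer to the unscaled $w$. A guess based on its
sign has the error
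\begin{equation}\label{Pphase}
P_e=\frac12\,\erfc\sqrt R\,,\qquad R=\frac{\mu^2}{2\sigma^2}\,.
\end{equation}

The last two terms of Eq.~(\ref{sigma}) are the backaction and the shot
noise. They give a quantitative form to the compromise on the
optomechanical coupling observed in Ref.~\cite{mvm}: the best choice is
$I=1/(2|K|)$, for which $\sigma^2=V+|K|$. The compromise can be avoided,
however, because $K$ can be made to vanish.

As an example take $m=1$ and $t\ge4$. Let $w$ rise as
$\sin^2(\pi t'/2r)$ during a time $r$, stay equal to one, and fall
symmetrically. The integrals of $w$, $w^2$ and $\dot w^2$ are $t-r$,
$t-5r/4$ and $\pi^2/4r$. Hence $K=0$ for
\begin{equation}
r=\frac{2t-\sqrt{4t^2-5\pi^2}}{5}\le\frac{\pi^2}{2t}\,.
\end{equation}
For $I\to\infty$ we have $\sigma^2=V$, and
$(t-r)^2/(t-5r/4)\ge t-r$ gives
\begin{equation}\label{Rdc}
R\ge\Lambda t\;\frac{1-\pi^2/2t^2}{1+(1+\gamma^2)D_x/D}\,.
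\end{equation}
For the standard bath $D_x/D=1/16N_T^2$, so that $R\simeq\Lambda t$
whenever $t\gg1$ and $N_T\gg1$. Now ${\rm erf}^2(y)\ge1-e^{-y^2}$, as one
sees by comparing Gaussian integrals over a square and over its
inscribed disk. It follows that
\begin{equation}\label{two}
\frac12\,\erfc\sqrt{2\Lambda t}\le P_{\rm min}(t)\,.
\end{equation}
Up to the small corrections in Eq.~(\ref{Rdc}), {\it the phase
measurement reaches any error in at most twice the time needed by the
best possible readout}.

Let us now consider OSCAR. The Cauchy--Schwarz inequality gives
$R\le\Lambda\int_0^tm^2dt'$. For $D_x/D\to0$ this value is approached by
taking $w$ close to $m$, undoing the known Kerr unitary before the
measurement, and letting $I\to\infty$. Over a whole number of periods
Eq.~(\ref{m}) then yields
\begin{equation}\label{Roscar}
R=\Lambda t\left(1-\frac{1}{\sqrt{1+\lambda^2}}\right).
\end{equation}
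For small $\lambda$ this is $\Lambda t\lambda^2/2$, proportional to
$x_m^2$, as expected from a fixed frequency shift. A dispersive
Hamiltonian continues this growth indefinitely and so cannot reveal the
limit (\ref{Pmin}). In fact $R$ saturates, and OSCAR with full reversals
is also within a factor of two of the optimal time.

A strong modulation of the coupling is not essential. For $w=1-\cos t'$
over a whole number of periods, Eq.~(\ref{kw}) gives the almost constant
coupling $k=1-\gamma\sin t'$. Then $K=t$, $V=3Dt$ for $D_x/D\to0$, and
$|\mu|=2ft/\pi$ for $\lambda\to\infty$. With the best $I$ and no Kerr
compensation,
\begin{equation}\label{Rconst}
R=\frac{8D}{\pi^2(3D+1)}\,\Lambda t\,.
\end{equation}
Equations~(\ref{Roscar}) and (\ref{Rconst}) refer to the limit
$\epsilon\to\infty$, whereas Eqs.~(\ref{Pmin}) and (\ref{Rdc}) involve
no approximation of the spin dynamics.

For an illustration we take the experimental coupling $\eta=0.04$ quoted
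in Ref.~\cite{mvm}, which was judged there too small for detection,
together with the values $\gamma=10^{-4}$, $N_T=10^4$ and
$\omega_c/2\pi=10$ kHz considered there. Then $D=1$ and
$\Lambda=1.6\times10^{-3}$. No readout reaches a $1\%$ error before
$t=1.0\times10^3$, that is 16 ms. The phase measurement needs $R=2.71$,
which by Eq.~(\ref{Rdc}) takes 27 ms. The limiting formula
(\ref{Rconst}) gives 0.13 s. The small coupling is thus no obstacle in
itself, provided that the full spin force is used. The amplitude
$x_m=4\sqrt2$ of Ref.~\cite{mvm} would give only
$\lambda\simeq6\times10^{-4}$ at the experimental $\epsilon=800$.

Finally, the useful time is limited by spin relaxation. We describe it
by letting the spin be replaced by the fully mixed state at random
times, with rate $1/T_1$, and we assume that the sample has no other
memory. Let $t'$ be the time of the first replacement. Revealing $t'$ to
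the observer can only lower the error. Up to $t'$ Eq.~(\ref{fid})
applies. Just after $t'$ the joint state is the product of
$\rho_s^A(t')$ and a fixed spin state, so all later evolution is a
channel acting on $\rho_s^A(t')$. The error is therefore at least
$P_{\rm min}(t')$. This is also true if the readout ends before $t'$,
because $P_{\rm min}$ is decreasing. Averaging over $t'$ and
substituting $y=e^{-2\Lambda t'}$, we find for readouts of {\it any}
duration
\begin{equation}\label{floor}
P_e\ge\frac12\left[1-\nu B\Big(\nu,\frac32\Big)\right],\qquad
\nu=\frac{1}{2\Lambda T_1}\,,
\end{equation}
where $B$ is Euler's beta function. For $\Lambda T_1\gg1$ the right side
behaves as $(1-\ln2)/(2\Lambda T_1)$. A $1\%$ error requires
$\Lambda T_1$ to be at least about 15.

For the standard bath this scaling is sharp. Two pure states of overlap
$c$ can be identified without error, at the price of an inconclusive
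outcome of probability $c$ \cite{idp}. We run the readout of
Appendix~\ref{opt} in blocks of duration $t_b$, apply this measurement
after each block, and accept the first conclusive outcome. It is correct
if the spin has not yet relaxed. The success probability is then at
least
\begin{equation}
\sum_{l=1}^{\infty}e^{-lt_b/T_1}e^{-(l-1)\Lambda t_b}
\left(1-e^{-\Lambda t_b}\right),
\end{equation}
and for $t_b\to0$ we obtain $P_e\le1/(1+\Lambda T_1)$. The requirement
that the spin outlive the measurement, examined for one scheme in
Ref.~\cite{raghu}, thus becomes a necessary and sufficient condition: a
small error is possible if and only if $\Lambda T_1\gg1$.

\section{Conclusions}\label{concl}

We have shown that thermal force noise limits the readout of a single
spin through the rate $\Lambda=F_0^2/S_F$ alone, however the spin is
driven and however the cantilever is probed. For the standard Lindblad
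equation of Brownian motion the minimum error probability is given
exactly by Eq.~(\ref{Pmin}), and with spin relaxation it is of order
$1/\Lambda T_1$. A phase measurement on one radiation mode can be freed
from backaction, and at high temperature it needs at most about twice
the optimal time. If $D_x$ exceeds its minimum value, the fidelity bound
is still attained, but we have only placed the optimal error between
$P_{\rm min}(t)$ and $\frac12\erfc\sqrt{\Lambda t}$. Closing this gap,
and treating baths with no white noise component, remain open problems.

\appendix

\section{}\label{app}

\subsection{Solution in the adiabatic limit}\label{adia}

The cantilever starts in a Gaussian state, for instance a thermal one,
displaced by $x_m$. The force $-\gamma x_m\sin t$ sustains the motion
$x_m\cos t$. In the frame displaced along this motion Eq.~(\ref{mas})
keeps its form, with $x\to x+x_m\cos t$ in the two couplings. The mode
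acquires the known phase $x_m\int k\cos t'\,dt'$, which we absorb in the
phase reference. The spin acquires the Hamiltonian
$\epsilon(S_x-\lambda\cos t\,S_z)$, with propagator $U_\epsilon(t)$. Its
real eigenvectors $|s(t)\rangle$ have eigenvalues $-s\epsilon\Omega(t)$,
where $\Omega=(1+\lambda^2\cos^2t)^{1/2}\ge1$, and satisfy
$\langle s(t)|S_z|s(t)\rangle=s\,m(t)$. We take
$|s\rangle=|s(0)\rangle$. The adiabatic theorem \cite{kato} gives,
uniformly on bounded time intervals,
\begin{equation}
U_\epsilon(t)|s\rangle=e^{is\epsilon\int_0^t\Omega\,dt'}|s(t)\rangle
+O(1/\epsilon)\,.
\end{equation}
The diagonal elements of
$\Sigma_\epsilon=U_\epsilon^{\dag}S_zU_\epsilon$ therefore tend to
$s\,m$, while the others oscillate rapidly. By the Riemann--Lebesgue
lemma, for every integrable $g$,
\begin{equation}\label{weak}
\int_0^tg\,\Sigma_\epsilon\,dt'\to
\sum_s s\,|s\rangle\langle s|\int_0^tg\,m\,dt'\,.
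\end{equation}

Fix the photon number, represent the bath by input fields, and let
$|\Phi\rangle$ be a Gaussian purification of the initial state of
cantilever and bath. Let $x_I(t)$ be the Heisenberg position for $f=0$,
which does not depend on $\epsilon$. In the interaction picture the
state is the Dyson series
\begin{eqnarray}\label{dyson}
&&\sum_{l=0}^{\infty}(if)^l\int_{0<t_1<\dots<t_l<t}d^lt\;
\Sigma_\epsilon(t_l)\cdots\Sigma_\epsilon(t_1)|s\rangle\nonumber\\
&&\qquad\otimes\,x_I(t_l)\cdots x_I(t_1)|\Phi\rangle\,.
\end{eqnarray}
The process $x_I$ is Gaussian, with mean and correlations bounded on
$[0,t]$. By Wick's theorem the last vector has norm at most
$C^l\sqrt{l!}$ for some constant $C$. Since $\|\Sigma_\epsilon\|=1$, the
$l$th term is bounded by $(fCt)^l/\sqrt{l!}$, so the series converges
uniformly in $\epsilon$.

In each term the last vector, restricted to ordered times, is an
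integrable function of $t_1,\dots,t_l$. It can be approximated in $L^1$
by finite sums of products $g_1(t_1)\cdots g_l(t_l)|\phi\rangle$, to
which Eq.~(\ref{weak}) applies factor by factor. Hence in the limit
every $\Sigma_\epsilon(t_i)$ is replaced by $s\,m(t_i)$, which gives the
Dyson series of Eq.~(\ref{Hs}). The photon number is conserved, so the
sum over it converges by dominated convergence. As $U_\epsilon$ does not
affect the apparatus, $\rho_s^A$ tends in trace norm to the state
generated by Eq.~(\ref{Hs}).

\subsection{Solution for the radiation mode}\label{mode}

Let $W(x,p)$ be the Wigner function of the cantilever operator
$\langle n|\rho|n'\rangle$, and put $\Delta=n-n'$ and
$G=sfm+k(n+n')/2$. Equations~(\ref{Hs}) and (\ref{mas}) give
\begin{eqnarray}
\dot W&=&\Big[-p\,\partial_x+\partial_p(x+\gamma p-G)\nonumber\\
&&+D\partial_p^2+D_x\partial_x^2+i\Delta kx\Big]W\,.
\end{eqnarray}
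Consider the characteristic function
\begin{equation}
\Theta=\int dx\,dp\;W\,e^{i\Delta(vx+wp)}\,,\qquad v=\gamma w-\dot w\,.
\end{equation}
After integration by parts, its time derivative is the same integral
with the additional factor
\begin{eqnarray}
&&i\Delta\left[(\dot v-w+k)x+(\dot w+v-\gamma w)p+wG\right]\nonumber\\
&&-\Delta^2(Dw^2+D_xv^2)\,.
\end{eqnarray}
The coefficient of $p$ vanishes by the definition of $v$, and that of
$x$ by Eq.~(\ref{kw}). Therefore
\begin{equation}
\dot\Theta=\left[i\Delta wG-\Delta^2(Dw^2+D_xv^2)\right]\Theta\,.
\end{equation}
At both ends $v=w=0$, so that $\Theta=\varrho_{nn'}$ there. The boundary
conditions also give $\int wk\,dt'=K$ and $\int w\dot w\,dt'=0$.
Integration now yields Eqs.~(\ref{sol})--(\ref{V}).

\subsection{Solution for the phase distribution}\label{phase}

Let $p_n$ be the Poisson distribution of mean $\beta^2=I/\delta^2$.
After the replacement $w\to\delta w$, Eqs.~(\ref{sol}) and
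(\ref{Ptheta}) give, for integer $\Delta\ge0$,
\begin{eqnarray}\label{four}
\left\langle e^{i\Delta(\theta-KI)}\right\rangle&=&
e^{is\mu y-Vy^2/2}\nonumber\\
&&\times\sum_n\sqrt{p_np_{n+\Delta}}\;e^{iKyq_n}\,,
\end{eqnarray}
where $y=\delta\Delta$ and $q_n=\delta(n+\Delta/2-\beta^2)$. Let
$\delta\to0$ with $y$ tending to a fixed value. By the local central
limit theorem, the histogram of $\delta(n-\beta^2)$ converges in $L^1$
to the centered Gaussian density $g_I$ of variance $I$, and so its
square root converges in $L^2$. The sum in Eq.~(\ref{four}) then tends
to
\begin{eqnarray}
&&\int dq\,\sqrt{g_I(q-y/2)\,g_I(q+y/2)}\;e^{iKyq}\nonumber\\
&&\qquad=\exp\left(-\frac{y^2}{8I}-\frac{K^2Iy^2}{2}\right).
\end{eqnarray}
Thus Eq.~(\ref{four}) tends to $\exp(is\mu y-\sigma^2y^2/2)$, with
$\sigma^2$ given by Eq.~(\ref{sigma}). Negative $\Delta$ follow by
complex conjugation.

Take $\theta-KI$ in $[-\pi,\pi)$ and expand any smooth, compactly
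supported function of $(\theta-KI)/\delta$ in a Fourier series. Its mean
value is a Riemann sum in $y$ with rapidly decreasing coefficients,
which tends to the Gaussian mean value by dominated convergence. This
proves convergence in distribution, and hence Eq.~(\ref{Pphase}).

\subsection{Solution for the optimal readout}\label{opt}

The aim is to recover the input field of Eq.~(\ref{step}). We use for
this the mechanism of all-optical teleportation \cite{ralph}. We rotate
the spin so that $S_z=s$, set $\epsilon=k=0$, and divide $t$ into $M$
intervals of length $\tau$. The vector $(x,p)^{\sf T}$ then undergoes a
linear Gaussian evolution with force $s(0,f)^{\sf T}$ and with drift and
diffusion matrices
\begin{equation}
{\sf A}=\begin{pmatrix}0&1\\-1&-\gamma\end{pmatrix},\qquad
{\sf N}=\begin{pmatrix}2D_x&0\\0&2D\end{pmatrix}.
\end{equation}
Before each interval we prepare the cantilever and a fresh oscillator
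$(x',p')$ in a two-mode squeezed vacuum, with $x-x'$ and $p+p'$
squeezed. At the end of the interval we consider
\begin{equation}
\begin{pmatrix}u_1\\u_2\end{pmatrix}=
\frac{1}{\sqrt{1-e^{-\gamma\tau}}}\left[
\begin{pmatrix}x\\p\end{pmatrix}
-e^{{\sf A}\tau}\begin{pmatrix}x'\\-p'\end{pmatrix}\right].
\end{equation}
Since $\det e^{{\sf A}\tau}=e^{-\gamma\tau}$, one has $[u_1,u_2]=i$. This
is therefore a bosonic mode, and an operation (i) can store it in a
memory. The initial operators enter it only through $x-x'$ and $p+p'$.
In the limit of infinite squeezing its state is Gaussian, with mean
$s\bar u$ and covariance ${\sf C}$ given by
\begin{eqnarray}
\bar u&=&\frac{1}{\sqrt{1-e^{-\gamma\tau}}}
\int_0^\tau e^{{\sf A}t'}\begin{pmatrix}0\\f\end{pmatrix}dt'\,,\\
{\sf C}&=&\frac{1}{1-e^{-\gamma\tau}}
\int_0^\tau e^{{\sf A}t'}\,{\sf N}\,e^{{\sf A}^{\sf T}t'}dt'\,.
\end{eqnarray}

For given $s$ the $M$ stored modes are independent. Their sum divided by
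$\sqrt M$ is again a mode, with mean $s\sqrt M\bar u$ and covariance
${\sf C}$. For $M\to\infty$,
\begin{equation}\label{lim}
\sqrt M\,\bar u\to\begin{pmatrix}0\\f\sqrt{t/\gamma}\end{pmatrix},
\qquad {\sf C}\to\frac{\sf N}{\gamma}\,,
\end{equation}
and Gaussian states converge in trace norm when their first and second
moments do. The second quadrature has mean $sf\sqrt{t/\gamma}$ and
variance $2D/\gamma$. Measuring it gives the error
$\frac12\erfc\sqrt{\Lambda t}$, and its two distributions have fidelity
\begin{equation}
\exp\left(-\frac{f^2t/\gamma}{4D/\gamma}\right)=e^{-\Lambda t}\,.
\end{equation}
A measurement cannot lower the fidelity, so Eq.~(\ref{fid}) is saturated
for every $D_x$ allowed by Eq.~(\ref{Dx}). For the standard bath
$\det({\sf N}/\gamma)=1/4$, and the two limiting states are pure. The
Helstrom measurement \cite{helstrom} then has the error
$P_{\rm min}(t)$.

\end{document}
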